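# Emergent braids and the full Kashiwara–Vergne problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno proved that the linearized emergent pentagon equation, together with a symmetry condition, describes the symmetric part of the Kashiwara–Vergne (KV) Lie algebra. We prove that homomorphic expansions of the whole category of parenthesized emergent braids are in explicit bijection with all normalized solutions of the nonlinear KV equations. The key fact is that emergent chord diagrams are exactly the 2-jets of divergence-free special derivations. The same method shows that the linearized KV and double shuffle Lie algebras agree in depth four, in every weight.

## 1. Introduction

### Previous results

Every Drinfeld associator gives a KV solution [AT, AET]. Kuno [K] introduced the emergent quotient of the category of braids. His main theorem identifies $(\mathfrak{krv}_2^{\rm sym})_{\ge2}$ with the solutions $\varphi$ of the linearized emergent pentagon that also satisfy

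$$[x,\varphi(y,x)]+[y,\varphi(x,y)]=0. \tag{1}$$

He constructs homomorphic expansions of emergent braids from associators. He leaves open the nonlinear relation with KV theory [K, §1.1], and asks whether (1) is redundant [K, §4.3].

The strongest related results I know are the following.

- Howarth–Ren [HR] and Ren [R1] reformulate the linear equation, imposing (1) separately. Ren [R2] proves the symmetry condition for the double shuffle Lie algebra.
- Kawamura–Maesaka [KM] characterize all nonlinear KV solutions by a weak form of the double shuffle relations.
- The linearized KV and double shuffle Lie algebras $\mathfrak{lkv}$ and $\mathfrak{ls}$ agree in depth at most three [FKRS], and in weight at most 29 by computer [NW].

### New results

Definitions are in §2.

**Theorem A.** *The following sets are in bijection:*

*(a) normalized KV solutions $F$;*

*(b) homomorphic expansions $Z$ of Kuno's category $\mathbf{PaEB}$ of parenthesized emergent braids;*

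*(c) group-like series $\Phi=1+\frac1{24}[x,y]+\cdots$ satisfying the nonlinear emergent pentagon (5).*

*The bijections are characterized by $\Phi=Z(\alpha_{\rm pps})$ and $F(y)=\Phi y\Phi^{-1}$. The group of structure-preserving automorphisms of parenthesized emergent chord diagrams is $\mathrm{KRV}_2/\exp(\mathbb Qt_{12})$.*

An associator $\Psi$ gives an expansion with $\Phi=\Psi(-x-y,y)$ [K, Prop. 4.4]. The corresponding $F$ is the solution of [AET], up to normalization and conventions. So Theorem A gives the nonlinear factorization that Kuno asks for, and its second arrow is a bijection.

The equivalence of (a) and (c) is an emergent counterpart of [KM], and I claim no priority for it. The new assertions are those about (b) and the automorphism group. In particular, every KV solution, symmetric or not, satisfies all emergent braid relations, with any number of poles and strands. This rests on the following structure theorem.

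**Theorem B.** *The emergent Drinfeld–Kohno Lie algebra is the Lie algebra of divergence-free special derivations of order at least one in the strand variables, modulo those of order at least three.*

The method also gives progress on condition (1).

**Theorem C.** *We have $\mathfrak{lkv}_{n,4}=\mathfrak{ls}_{n,4}$ in every weight $n$, and $\mathfrak{lkv}_{n,5}=\mathfrak{ls}_{n,5}$ in every odd weight. In odd weight, the linearized emergent pentagon implies (1) modulo the sixth power of the ideal generated by $x+y$.*

The known depth-three result yields only the fourth power. I do **not** prove that (1) is redundant in general. By Lemma 4, its redundancy in degrees $\ge3$ is equivalent to $\mathfrak{krv}_2=\mathfrak{krv}_2^{\rm sym}$, which remains open.

## 2. Conventions

We work over $\mathbb Q$ and complete by degree.

### 2.1 Derivations

For a finite set $S$, let $L_S\subset A_S$ be the free Lie and associative algebras on letters $x_i$, $i\in S$. Write $x,y,z$ for $x_1,x_2,x_3$, and put $x_I=\sum_{i\in I}x_i$.

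Let $X\in A_S$ have no constant term. We write $X[w]$ for the coefficient of a word $w$, $|X|$ for the class modulo commutators, and $\overline X$ for the antipode. Define $\partial_i$ and $\partial^i$ by

$$X=\sum_i(\partial_iX)x_i=\sum_ix_i(\partial^iX).$$

If $X$ is Lie, then $\overline X=-X$ and $\partial^iX=\overline{\partial_iX}$.

A *tangential derivation* is a tuple $u=(u_i)$ of Lie series with $u_i[x_i]=0$. It acts faithfully by $u(x_i)=[x_i,u_i]$, and

$$[u,v]_i=[u_i,v_i]+u(v_i)-v(u_i). \tag{2}$$

It is *special* if $u(x_S)=0$. Equivalently, the tensor

$$T(u)=\sum_ix_iu_i$$

is invariant under rotation of words. In that case $\partial_ju_i=\partial^iu_j$.

Put $\operatorname{div}u=\sum_i|x_i\partial_iu_i|$. Let $N$ be the injective map sending a cyclic word of length $n$ to the sum of its $n$ rotations. For special $u$, rotation invariance gives

$$(N\operatorname{div}u)[w_1\cdots w_n]=\sum_{k=1}^nT(u)[w_1\cdots w_kw_k\cdots w_n]. \tag{3}$$

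We use the following standard facts from [AT].

- The Drinfeld–Kohno Lie algebra $\mathfrak t_S$ embeds in the divergence-free special derivations, with $T(t_{ij})=x_ix_j+x_jx_i$.
- Replacing labels by disjoint blocks gives Lie homomorphisms $u\mapsto u^{I_1,I_2,\dots}$. They act on $T$ and $\operatorname{div}$ by the substitution $x_i\mapsto x_{I_i}$.
- The divergence integrates to a cocycle $J$, with $J(GH)=J(G)+G\,J(H)$ and $J(e^u)=\frac{e^u-1}{u}\operatorname{div}u$. In particular, $J(e^u)=0$ if and only if $\operatorname{div}u=0$.

We also need a commutation rule.

**(C)** *A special derivation $v$ in the letters of $I_1$ commutes with every $u^{I_1,I_2,\dots}$.*

Indeed, the latter acts on $L_{I_1}$ as bracketing with one of its components, and $v$ kills all its components.

### 2.2 KV solutions

A *KV solution* is a tangential automorphism $F$ of $L(x,y)$ such that, for some series $h$,

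$$F(e^xe^y)=e^{x+y},\qquad J(F)=|h(x+y)-h(x)-h(y)|. \tag{4}$$

The Lie algebra $\mathfrak{krv}_2$ consists of the special derivations whose divergence has this last form. Solutions exist, and $\mathrm{KRV}_2=\exp\mathfrak{krv}_2$ acts on them freely and transitively by left composition [AT, AET].

Write $F(y)=\Phi_Fy\Phi_F^{-1}$, with $\Phi_F$ group-like and $\Phi_F[y]=0$. By (4), $\Phi_F$ determines $F$. Call $F$ *normalized* if also $\Phi_F[x]=0$. The derivation $t_{12}$ is the inner derivation $[\,\cdot\,,x+y]$, and each orbit of $\exp(\mathbb Qt_{12})$ contains exactly one normalized solution.

### 2.3 Emergent braids

We restate the definitions of [K] with labelled strands. Each label in $S$ is either a *pole* or *blue*. Let $\mathfrak{dk}_S\subset\mathfrak t_S$ be generated by the $t_{ij}$ with at least one blue index. Let $\mathfrak c$ be its ideal generated by those with two blue indices, and put

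$$\mathfrak{edk}_S=\mathfrak{dk}_S/[\mathfrak c,\mathfrak c].$$

A *parenthesized mixed braid* $\beta:O\to O'$ is a braid between two parenthesized orderings of $S$. We require that deleting the blue strands leaves the identity braid of a single parenthesized word $\bar O=\bar O'$. The product $\beta\beta'$ means $\beta$ followed by $\beta'$.

The *operations* are relabelling, adding an outermost strand of either colour, doubling a strand, and recolouring a pole blue. They also act on $\mathfrak{edk}$.

A *homomorphic expansion* assigns to each $\beta$ an element $Z(\beta)\in\exp\mathfrak{edk}_S$ such that:

1. $Z(\beta\beta')=Z(\beta)Z(\beta')$;
2. $Z$ commutes with the operations;
3. for $\beta:O\to O$, the linear term of $Z(\beta)$ is $\sum_{i<j}\operatorname{lk}_{ij}(\beta)\,t_{ij}$, where $\operatorname{lk}$ denotes linking number.

After linear extension, this is [K, Def. 4.3] for $\mathbf{PaEB}$.

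For poles $1,2$ and a blue strand $3$, identify $\mathfrak{edk}_S$ with $L(x,y)$ by $t_{13}=x$ and $t_{23}=y$. The three reassociations are

$$\alpha_{\rm pps}:(12)3\to1(23),\qquad \alpha_{\rm psp}:(13)2\to1(32),\qquad \alpha_{\rm spp}:(31)2\to3(12).$$

The series $\Phi=Z(\alpha_{\rm pps})$ satisfies the *emergent pentagon*

$$\Phi^{1,2,3}\,\Phi^{1,23,4}\,\Phi^{2,3,4}=\Phi^{12,3,4}\,\Phi^{1,2,34} \tag{5}$$

in $\exp\mathfrak{edk}_S$, where now $1,2$ are poles and $3,4$ are blue.

## 3. Emergent chord diagrams are 2-jets

Let $\mathcal F^k$ consist of the special derivations $u$ such that every word of $T(u)$ has at least $k$ blue letters.

If $u\in\mathcal F^k$ with $k\ge1$, then every $u(x_i)$ has blue degree at least $k$. Hence $u$ raises blue degree by at least $k-1$. By (2), each $\mathcal F^k$ is an ideal in the special derivations, and

$$[\mathcal F^k,\mathcal F^l]\subset\mathcal F^{k+l-1}\qquad(k,l\ge1). \tag{6}$$

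Put $\mathfrak k_S=\mathcal F^1\cap\ker\operatorname{div}$. Then $\mathfrak{dk}_S\subset\mathfrak k_S$, $\mathfrak c\subset\mathcal F^2$ and $[\mathfrak c,\mathfrak c]\subset\mathcal F^3$. The precise form of Theorem B is the following.

**Proposition 1.** *The map*

$$\mathfrak{edk}_S\longrightarrow\mathfrak k_S/(\mathfrak k_S\cap\mathcal F^3)$$

*is an isomorphism of Lie algebras and commutes with the operations.*

*Proof.* The operations preserve $\ker\operatorname{div}$ and do not lower blue degree. This gives the compatibility.

Let $P$ be the set of poles, and order the blue labels. By [K, Lemma 3.5], $\mathfrak{edk}_S$ is the direct sum of the following copies of $L_P$ and $A_P$, where $i$ and $j$ are blue:

$$\ell_i=\ell\big((t_{pi})_{p\in P}\big)\quad(\ell\in L_P),\qquad w_{ij}=w\big((\operatorname{ad}t_{pj})_{p\in P}\big)(t_{ij})\quad(w\in A_P,\ i<j).$$

We show that these two families account for the first and second order respectively.

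*First order.* For $u\in\mathcal F^1$ and blue $i$, let $\lambda_i(u)\in L_P$ be $u_i$ with all blue letters set to zero. By rotation invariance, $u\in\mathcal F^2$ if and only if all $\lambda_i(u)$ vanish.

By (2), $\lambda_i$ is a Lie homomorphism on $\mathcal F^1$, so $\lambda_i(\ell_j)=\delta_{ij}\ell$. Hence the span of the $\ell_i$ maps isomorphically onto $\mathfrak k_S/(\mathfrak k_S\cap\mathcal F^2)$.

*Second order.* For $u\in\mathcal F^2$ and blue $i,j$, let $\omega_{ij}(u)\in A_P$ be $\partial_iu_j$ with all blue letters set to zero. Since $u_j$ is Lie, its part of blue degree one is $\sum_i\omega_{ij}(\operatorname{ad})(x_i)$. Therefore

$$u\in\mathcal F^3\iff\omega_{ij}(u)=0\text{ for all }i,j. \tag{7}$$

Specialness gives $\omega_{ji}=\overline{\omega_{ij}}$. The part of $\operatorname{div}u$ of blue degree one is $\sum_i|x_i\omega_{ii}|$, so $\operatorname{div}u=0$ forces $\omega_{ii}=0$. Thus the maps $\omega_{ij}$ with $i<j$ are jointly injective on $(\mathfrak k_S\cap\mathcal F^2)/(\mathfrak k_S\cap\mathcal F^3)$.

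For $v\in\mathcal F^2$ we have

$$[t_{pj},v]_j=[x_p,v_j]+t_{pj}(v_j)-v(x_p).$$

Every word of the second term contains $x_j$, and the third term has blue degree at least two. So $\omega_{ij}([t_{pj},v])=x_p\,\omega_{ij}(v)$ for $i\ne j$.

Since $\omega_{ij}(t_{ij})=1$, we obtain $\omega_{ij}(w_{ij})=w$. The coordinates of $w_{ij}$ at other pairs vanish, because it involves no other blue label. Hence the span of the $w_{ij}$ maps isomorphically onto the second-order quotient. ∎

## 4. Every KV solution gives an expansion

Fix a KV solution $F$. Following [AT, AET], define $F_O$ recursively. For a single letter put $F_O=1$. If $O=(O_1O_2)$, with label sets $I$ and $K$, put

$$F_O=F^{I,K}F_{O_1}F_{O_2}.$$

Let $X_O$ be the product of the $e^{x_i}$ in the order of $O$. The automorphism $F^{I,K}$ conjugates all letters of a block by one element, so it fixes cyclic words in those letters. Induction using (4) now gives

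$$F_O(X_O)=e^{x_S},\qquad J(F_O)=J_S:=\Big|h(x_S)-\sum_{i\in S}h(x_i)\Big|. \tag{8}$$

We use the labelled Artin representation $A(\beta)$. A positive crossing taking adjacent labels $ij$ to $ji$ acts by $x_i\mapsto e^{-x_j}x_ie^{x_j}$ and fixes the other letters. We have

$$A(\beta\beta')=A(\beta)A(\beta'),\qquad A(\beta)(X_{O'})=X_O,\qquad J(A(\beta))=0.$$

The last identity holds because the logarithm of a crossing has the single component $u_i=x_j$, and so has divergence zero.

For $\beta:O\to O'$, set

$$G(\beta)=F_O\,A(\beta)\,F_{O'}^{-1}.$$

**Proposition 2.** *The automorphism $G(\beta)$ lies in $\exp\mathfrak k_S$. Its class $Z_F(\beta)\in\exp\mathfrak{edk}_S$, given by Proposition 1, defines a homomorphic expansion. If $F$ is normalized, then $Z_F(\alpha_{\rm pps})=\Phi_F$.*

*Proof.* By (8), $G=G(\beta)$ fixes $x_S$. It is therefore special and fixes $J_S$. Applying $J$ to $GF_{O'}=F_OA(\beta)$ gives $J(G)+J_S=J_S$, so $J(G)=0$.

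Setting the blue letters to zero turns both $F_O$ and $F_{O'}$ into $F_{\bar O}$, and turns $A(\beta)$ into the identity. Thus $\log G\in\mathcal F^1$, and so $G\in\exp\mathfrak k_S$.

Multiplicativity and compatibility with relabelling are clear. The automorphism $G$ does not depend on the colours, which gives compatibility with recolouring. When $O=O'$, the linear term of $\log G$ equals that of $\log A(\beta)$, namely $\sum\operatorname{lk}_{ij}t_{ij}$.

*Adding a strand $s$.* This conjugates $G$ by $F^{S,s}$ or $F^{s,S}$. By (C), $G$ is unchanged.

*Doubling $s$ into $s's''$.* Denote this operation by $\delta$. The recursion gives $F_{\delta O}=\delta(F_O)F^{s',s''}$, so it suffices to prove

$$F^{s',s''}A(\delta\beta)\,(F^{s',s''})^{-1}=\delta(A(\beta)).$$

Both sides are multiplicative in $\beta$, so we may take a positive crossing $ij\to ji$.

- If $s\ne j$, then $A(\delta\beta)=\delta(A(\beta))$. This automorphism either fixes $x_{s'},x_{s''}$ or conjugates both by $e^{x_j}$, and it commutes with $F^{s',s''}$.
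- If $s=j$, then $A(\delta\beta)$ conjugates $x_i$ by $e^{x_{s'}}e^{x_{s''}}$. By (4), $F^{s',s''}$ sends this element to $e^{x_{s'}+x_{s''}}$, as required.

Hence $Z_F$ is an expansion.

It remains to compute $Z_F(\alpha_{\rm pps})$. For a tangential automorphism $H$ of $L(x,y,z)$ with $H(z)=g^{-1}zg$, put $\Lambda(H)=g|_{z=0}$. Then

$$\Lambda(HH')=\Lambda(H)\cdot H|_{z=0}\big(\Lambda(H')\big).$$

On $\exp\mathfrak k_S$, the map $\Lambda$ integrates $\lambda_3$, which induces our identification $\mathfrak{edk}_S=L(x,y)$. For normalized $F$ we have $\Phi_F(x,0)=1$, and therefore

$$\Lambda(F^{12,3}F^{1,2})=1,\qquad \Lambda(F^{1,23}F^{2,3})=\Phi_F^{-1}.$$

It follows that $\Lambda(G(\alpha_{\rm pps}))=\Phi_F$. ∎

## 5. Every expansion comes from a KV solution

**Lemma 3.** *An expansion $Z$ is determined by $\Phi=Z(\alpha_{\rm pps})$, and $\Phi=1+\frac1{24}[x,y]+\cdots$.*

*Proof.* By [K, Prop. 4.2], $Z$ is determined by its values on two-strand crossings and by

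$$\Phi,\qquad \Phi'=Z(\alpha_{\rm psp}),\qquad \Phi''=Z(\alpha_{\rm spp}).$$

A crossing has a value of the form $e^{\kappa t_{12}}$. Recolouring both strands blue and squaring shows that $\kappa=\pm\frac12$, according to the sign of the crossing.

After recolouring and relabelling, the three reassociations coincide. Recolouring is injective in degree one. Their common linear term therefore omits each of the three chords in turn, so it is zero.

Moving strand $3$ across both poles gives, as in [K, §4.3],

$$e^{\pm(x+y)/2}=\Phi\,e^{\pm y/2}\,\Phi'^{-1}e^{\pm x/2}\,\Phi''.$$

Eliminating $\Phi''$ yields

$$e^{x+y}=\Phi\,e^{y/2}\,\Phi'^{-1}e^x\,\Phi'\,e^{y/2}\,\Phi^{-1}.$$

Thus $\Phi$ determines $\Phi'^{-1}x\Phi'$. It determines $\Phi'$, which has no linear term, and then $\Phi''$.

Finally, take logarithms in the last identity. The coefficient of $[y,[y,x]]$ gives $\Phi[xy]-\frac1{24}=0$. ∎

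Let $\mu$ send a word to the sum of all words obtained by contracting one adjacent pair of equal letters to one letter. Let $\varphi$ be Lie of degree $n\ge3$, and put $c=\varphi[x^{n-1}y]$. By [K, Props. 4.7 and 5.3], the linearization of (5) is

$$\mu(\varphi)+\partial_y\varphi=c\,\big((x+y)^{n-1}-y^{n-1}\big). \tag{9}$$

We encode the word $x^{k_0}y\cdots yx^{k_d}$ by the monomial $v_0^{k_0}\cdots v_d^{k_d}$. Then $\prod_i\operatorname{ad}_x^{k_i}(y)$ corresponds to $\prod_i(v_{i-1}-v_i)^{k_i}$. Lie elements with $d\ge1$ letters $y$ correspond to polynomials in these $d$ differences whose nontrivial shuffle sums vanish.

**Lemma 4.** *A Lie polynomial $\varphi$ of degree $n\ge3$ satisfies (9) if and only if $(a,\varphi)\in\mathfrak{krv}_2$ for some $a$. This $a$ is unique.*

*Proof.* Uniqueness follows from $[x,a]=-[y,\varphi]$. Assume (9).

*Step 1: $c=0$ if $n$ is even.* Encode the part of $\varphi$ with two letters $y$ by $\phi(v_0-v_1,v_1-v_2)$. The polynomial $\phi$ is antisymmetric of degree $n-2$. The part of (9) with one $y$ reads

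$$\phi(p,-q)+\phi(p-q,q)=c\left[\frac{p^{n-1}-q^{n-1}}{p-q}+\frac{(p-q)^{n-1}-(-q)^{n-1}}{p}+\frac{(p-q)^{n-1}-p^{n-1}}{q}\right].$$

The last two fractions encode $-\mu(\operatorname{ad}_x^{n-1}y)$.

For even $n$ we have $\phi(1,-1)=0$. Evaluating this polynomial identity at $(1,0)$ and $(1,1)$ gives

$$2\phi(1,0)=(3-n)c,\qquad -\phi(1,0)=(n-1)c.$$

Hence $(n+1)c=0$.

*Step 2: specialness.* By Step 1, the antipode fixes the right side of (9) for every $n$. It also fixes $\mu(\varphi)$, because $\overline{\mu(X)}=-\mu(\overline X)$. Thus $\partial_y\varphi=\partial^y\varphi$.

We now use Schneps's criterion [S, Thm. 2.1], which can be seen as follows. The element $[y,\varphi]$ has no word that both begins and ends with $y$. Its encoding polynomials are therefore divisible by the sum of the differences. This sum is symmetric, so the quotients still satisfy the shuffle relations. Multiplication by this sum encodes $\operatorname{ad}_x$. Hence $[y,\varphi]=-[x,a]$ for a Lie polynomial $a$, and $u=(a,\varphi)$ is special.

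*Step 3: the divergence.* For any special $u=(a,\varphi)$, formula (3) applied to words beginning with $y$ gives

$$\partial^y(N\operatorname{div}u)=\partial^y\varphi+\mu(\varphi)=\partial_y\varphi+\mu(\varphi).$$

The element $N\operatorname{div}u$ is rotation invariant and has no $x^n$ term. It is therefore determined by its words beginning with $y$. So (9) is equivalent to

$$\operatorname{div}u=\tfrac cn\,|(x+y)^n-x^n-y^n|.$$

Conversely, if $u\in\mathfrak{krv}_2$, the same computation gives (9) with some constant. The coefficient of $x^{n-1}$ shows that this constant is $c$. ∎

Condition (1) says exactly that $a=\varphi(y,x)$. So Lemma 4 contains Kuno's theorem in degrees $\ge3$. Both of his spaces vanish in lower degrees.

### Proof of Theorem A

Proposition 2 and Lemma 3 give maps (a) → (b) → (c). The second map is injective. The composite $F\mapsto\Phi_F$ is also injective. It remains to show that the composite is surjective.

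Take $\Phi$ as in (c), and start with any normalized KV solution $F$. Suppose $\Phi_F$ and $\Phi$ first differ in degree $n$. Then $n\ge3$, and the degree $n$ part $\varphi$ of $\Phi_F-\Phi$ is Lie. Both series satisfy (5), so $\varphi$ satisfies (9).

Lemma 4 gives $u=(a,\varphi)\in\mathfrak{krv}_2$. Then $e^uF$ is a normalized KV solution, and

$$\Phi_{e^uF}=\Phi_F-\varphi+(\text{terms of degree}>n).$$

Iterating this correction converges, degree by degree, to a normalized KV solution with series $\Phi$. This proves the bijections.

For the last assertion, consider the groupoid of parenthesized emergent chord diagrams. It has $\operatorname{Hom}(O,O')=\exp\mathfrak{edk}_S$ whenever $\bar O=\bar O'$. A *structure-preserving automorphism* fixes the objects and commutes with the operations. It acts on each $\operatorname{Hom}(O,O)$ through a continuous Lie automorphism inducing the identity on the associated graded.

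Such automorphisms act on expansions by composition. The action is free: the logarithms of the values of $Z$ on pure braids generate $\mathfrak{edk}_S$, and any two objects with $\bar O=\bar O'$ are joined by a braid.

For $H\in\mathrm{KRV}_2$, define $H_O$ by the recursion of §4, and put

$$\Theta_H(g)=H_O\,g\,H_{O'}^{-1}\qquad(g\in\exp\mathfrak k_S).$$

The Jacobian $J(H_O)$ does not depend on $O$, so the argument of Proposition 2 shows that $\Theta_H(g)\in\exp\mathfrak k_S$. The map descends to $\exp\mathfrak{edk}_S$ because $\mathcal F^3$ is an ideal. It commutes with the operations by (C).

Rule (C) also gives $(HF)_O=H_OF_O$, so $\Theta_H\circ Z_F=Z_{HF}$. For $H=e^{ct_{12}}$, the element $H_O=\exp(c\sum_{i<j}t_{ij})$ is central among special automorphisms, so $\Theta_H=1$.

By the bijection between (a) and (b), $\mathrm{KRV}_2/\exp(\mathbb Qt_{12})$ therefore acts simply transitively on expansions through $\Theta$. Since the full automorphism group acts freely, the two groups coincide. ∎

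## 6. Depth four and the symmetry condition

For $n\ge3$, let $\mathfrak{lkv}_{n,d}$ be the space of Lie polynomials $b$ of degree $n$, with $d$ letters $y$, such that some $u=(a,b)$ is special and $|y\partial_yb|=0$. For $d\ge2$ this is the linearized KV space of [FKRS]. For $d\le1$ our definition gives zero.

For $d\ge2$, the space $\mathfrak{ls}_{n,d}$ consists of the Lie polynomials $b$ of this bidegree for which $(\partial_yb)y$ is Lie in the letters $y_k=x^{k-1}y$. The inclusion $\mathfrak{ls}_{n,d}\subset\mathfrak{lkv}_{n,d}$ is proved in [FKRS].

Let $f(v_0,\dots,v_d)$ encode $b\in\mathfrak{lkv}_{n,d}$. It is invariant under cyclic rotation of its variables.

**Proposition 5.** *Suppose $n-d$ is odd and $d\ge3$. Place four variables on a circle and choose any two of the four gaps. Then the sum of $f$ over all ways of inserting $\tau_1,\dots,\tau_{d-3}$ into these two gaps is zero.*

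*Moreover, $\mathfrak{lkv}_{n,d}=0$ whenever $n-d$ is odd and $d\le4$.*

*Proof.* Let $d\ge2$, and take $x$ as a pole and $y,z$ as blue. We compare two tensors that have the same terms of degree one and two in $z$, but opposite symmetry under the exchange $s$ of $y$ and $z$.

The first is $U=T(u^{1,23})$, which satisfies $sU=U$.

For the second, put $v=b(t_{13},t_{23})$. By (6), $v\in\mathcal F^{d+1}$. Let $W$ be the part of $T(v)$ of blue degree exactly $d+1$. It is again the tensor of a special derivation. Since $t_{12}+t_{13}+t_{23}$ is central,

$$s(v)=b(-t_{13}-t_{23},t_{23})\equiv(-1)^{n-d}v\pmod{\mathcal F^{d+2}}.$$

Hence $sW=-W$.

By (3), both $X=U$ and $X=W$ satisfy

$$\sum_{k:\ w_k\text{ blue}}X[w_1\cdots w_kw_k\cdots w_n]=0. \tag{10}$$

For $U$ this is the condition $|y\partial_yb|=0$. For $W$ it is the part of $\operatorname{div}v=0$ of blue degree $d$.

For this paragraph only, regard $z$ as the sole blue letter. Since $\lambda_3(v)=b$, the tensor $E=U-T(u^{1,2})-W$ has $z$-degree at least two. Applying (10) to a word $zw$, with no $z$ in $w$, gives $E[zzw]=0$. Thus $\omega_{33}=0$, and by (7) the tensor $E$ has $z$-degree at least three. Therefore

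$$U\text{ and }W\text{ agree in }z\text{-degrees one and two.} \tag{11}$$

If $d=2$, then $s$ exchanges these two degrees. Since $sU=U$ and $sW=-W$, both parts vanish, and $b=0$. Now assume $d\ge3$.

Encode $X=U$ or $W$ as a function of coloured cyclic sequences, with $c_i\in\{y,z\}$:

$$X(c_0,v_0,\dots,c_d,v_d)=\sum_{k_0,\dots,k_d}X[c_0x^{k_0}\cdots c_dx^{k_d}]\,v_0^{k_0}\cdots v_d^{k_d}.$$

These polynomials are invariant under simultaneous translation of the $v_i$, because the components of the derivations are Lie. On functions of coloured cyclic sequences, define

$$(D^c_\tau X)(\dots)=\sum_{i:\ c_i=c}X(\dots,c_i,\tau,c_i,\dots).$$

These operators commute with one another. Equation (10) and translation invariance give $D^y_\tau X=-D^z_\tau X$. Hence

$$D^y_{\tau_1}\cdots D^y_{\tau_{d-3}}X=(-1)^{d-3}D^z_{\tau_1}\cdots D^z_{\tau_{d-3}}X.$$

Let $Q(X)$ be the restriction of this function to sequences with two letters $y$ and two letters $z$. The last identity shows that

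$$sQ(U)=(-1)^{d-3}Q(U),\qquad sQ(W)=-(-1)^{d-3}Q(W).$$

On the other hand, the expression using $D^y$ involves only the part of $X$ of $z$-degree two. So $Q(U)=Q(W)$ by (11), and therefore $Q(U)=0$. Since $U$ is given by $f$ for every colouring, this is the first assertion.

For $d=3$ it says that $f=0$. For $d=4$, let $f_i$ be the value of $f$ with $\tau_1$ inserted in the $i$th gap. Then $f_i+f_j=0$ for all distinct $i,j\in\{1,2,3,4\}$, so every $f_i$ is zero. ∎

### Proof of Theorem C

*Comparison with $\mathfrak{ls}$.* For $d=4$ and odd $n$, both spaces vanish by Proposition 5. It remains to treat $d\in\{4,5\}$ with $n\equiv d\pmod2$.

Take $b\in\mathfrak{lkv}_{n,d}$. Let $\mathcal L$ be the free Lie algebra on the $y_k$, and identify $U(\mathcal L)$ with $\bigoplus_mS^m(\mathcal L)$ by symmetrization. The element $g=(\partial_yb)y$ is encoded by $f(v_1,\dots,v_d,0)$.

By (10) and translation invariance, inserting one variable into all gaps gives sum zero. This says that $g$ is killed by every derivation $\partial/\partial y_k$. Hence $g\in S([\mathcal L,\mathcal L])$. Since $g$ has length $d\le5$, it lies in $S^1\oplus S^2$.

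Because $b$ is Lie, reversing the variables multiplies $f$ by $(-1)^{n-1}$. By cyclic invariance, the antipode of $U(\mathcal L)$ multiplies $g$ by $(-1)^{d+n-1}=-1$. It acts on $S^m$ by $(-1)^m$. So $g\in\mathcal L$, that is, $b\in\mathfrak{ls}_{n,d}$.

*The symmetry condition.* There are no nonzero solutions in weight one [K, §4.3]. Let $\varphi$ satisfy (9) with $n\ge3$ odd, and take $u=(a,\varphi)$ from Lemma 4. Put

$$u'=(a',b')=u-u^{2,1},\qquad a'=a-\varphi(y,x).$$

Then $\operatorname{div}u'=0$, and $T'=T(u')$ changes sign under $x\leftrightarrow y$.

Put $e=-x-y$. The tensor $T'$ also defines a special derivation in the basis $(x,e)$. We check that its divergence is still zero. In any basis, the divergence is obtained by applying the product $m(x_i,x_j)=\delta_{ij}x_i$ to the first two letters of $T'$ and passing to cyclic words. The products for our two bases differ by

$$(p,q)\longmapsto-\epsilon(p)q-\epsilon(q)p,\qquad \epsilon(x)=0,\quad\epsilon(y)=1.$$

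So the divergences differ by $-2|b'|$. This is zero because $b'$ is a sum of commutators.

Suppose $T'\ne0$, and let its lowest $e$-degree be $d+1$. The part of the divergence of $e$-degree $d$ vanishes. Hence this lowest part of $T'$ defines a nonzero element of $\mathfrak{lkv}_{n,d}$, with $e$ in place of $y$.

The exchange $x\leftrightarrow y$ is the substitution $x\mapsto-x-e$, $e\mapsto e$. It acts on the lowest part by $(-1)^{n-d}$, so $n-d$ is odd. Thus $d$ is even, and Proposition 5 gives $d\ge6$.

It follows that $T'\in(e)^7$ and $a'\in(e)^6$. The left side of (1) equals $-[x,a']$, so it lies in $(x+y)^6$. ∎
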